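\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\St}{\mathbb S}
\newcommand{\Dv}{\mathbb D^0}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vn}{\mathbf n}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vk}{\mathbf k}
\newcommand{\vE}{\mathbf E}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\vW}{\mathbf W}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\OO}{\mathcal O}
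\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\YY}{\mathcal Y}

\begin{document}

\title[Dimension reduction in a network of pipes]{Dimension reduction for the compressible Navier--Stokes system in a network of pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gas flow in a pipe network is commonly described by the one-dimensional Euler equations on the edges of a graph. The conditions that couple the edges at a vertex are postulated, and several incompatible choices are in use. We derive coupling conditions from the three-dimensional compressible Navier--Stokes system with complete slip, in the regime where the viscosity is proportional to the diameter of the pipes. For every adiabatic exponent $\gamma>3/2$, weak solutions with well-prepared data converge, with a rate, to a classical solution of the network problem, provided the flow through the vertices stays below a threshold independent of the diameter. The limit obeys conservation of mass and a nonlinear pressure-loss law determined by the shape of the junction. This law differs from continuity of the pressure, of the momentum flux and of the Bernoulli invariant.
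\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$ and the velocity $\vu$ of a viscous isentropic gas satisfy
\begin{align}
\de_t\rho+\Div(\rho\vu)&=0,\label{ns1}\\
\de_t(\rho\vu)+\Div(\rho\vu\otimes\vu)+\nabla p(\rho)&=\ep\Div\St(\nabla\vu),\label{ns2}
\end{align}
where $p$ is the pressure and $\ep\St$ is the viscous stress. We pose these equations in a domain $\Omega_\ep\subset\R^3$ made of straight pipes with diameters of order $\ep$, laid along the edges of a graph. The factor $\ep$ in \eqref{ns2} keeps the Reynolds number based on the diameter fixed. As $\ep\to0$, one expects on each edge the Euler system
\begin{equation}\label{euler}
\de_t\tilde\rho+\de_y(\tilde\rho\tilde u)=0,\qquad
\de_t(\tilde\rho\tilde u)+\de_y\big(\tilde\rho\tilde u^2+p(\tilde\rho)\big)=0 .
\end{equation}
For subsonic flow, \eqref{euler} needs $N$ conditions at a vertex where $N$ edges meet. Conservation of mass is one of them. Finding the others is regarded as a main difficulty in the theory of gas networks, see \cite{GH}, \cite{HHW}. The usual candidates are continuity of the pressure \cite{BHK}, of the momentum flux \cite{CG} and of the Bernoulli invariant \cite{Rei}. A condition of maximal dissipation was proposed in \cite{HHW}, and a flux driven by the jump of the density is studied in \cite{BNR}. The geometry of the junction, which is a three-dimensional object, enters in practice through empirical coefficients \cite[Section 2.2]{GH}.

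In this paper we derive the missing conditions from \eqref{ns1}--\eqref{ns2}. They read
\[
p(\tilde\rho_j)=P+\Pi_j(P,q),\qquad \Pi(P,q)=-\mathsf Mq+O(|q|^2).
\]
Here $P$ is the mean of the pressures in the $N$ pipes, $q$ measures the volume fluxes, and $\mathsf M$ is a positive definite matrix. The function $\Pi$ is determined by a steady compressible flow in the magnified junction.

We know of no published derivation of a coupling condition for \eqref{euler} from the multidimensional Navier--Stokes system. Comparisons with multidimensional flows have been numerical \cite{HS}. Rigorous limits on networks concern one-dimensional kinetic models with a prescribed kinetic coupling \cite{Hol}, \cite{KZ}, incompressible fluids \cite{MP}, or linear transport \cite{MR}. For compressible fluids, dimension reduction is known in a single pipe. Bella, Feireisl and Novotn\'y \cite{BFN} treated a straight pipe, Bella, Feireisl, Lewicka and Novotn\'y \cite{BFLN} a slowly varying nozzle, including the inviscid limit, and B\v rezina, Kreml and M\'acha \cite{BKM} a heat conducting fluid.

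Our starting point is the method of \cite{BKM}. The one-dimensional solution is inserted in the relative entropy inequality, and the errors are absorbed by the dissipation through Korn and Poincar\'e inequalities that are uniform in $\ep$. A junction brings a new obstacle. The flow has to turn within a distance $\ep$, so the comparison velocity has a gradient of order $1/\ep$. Korn's inequality takes care of the resulting velocity terms, and a pressure estimate takes care of the oscillations of the density. Neither controls the \emph{mean} perturbation of the density in the junction. The key observation is that the gas expands on average as it passes the junction, at a rate fixed by the dissipation. This gives the remaining term a favourable sign precisely when $\gamma>3/2$, see Section \ref{s:visc}.

Section 2 describes the network and the equations. Section 3 introduces the three kinds of solutions that we need and defines $\Pi$. The convergence theorem is stated in Section 4. Section 5 collects auxiliary inequalities and constructs the steady flow in a junction. Sections 6 and 7 contain the proof of the convergence theorem.

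\section{Setting of the problem}

\subsection{The network}\label{s:geom}

Consider a finite connected graph in $\R^3$ whose edges are segments meeting only at the vertices. Each edge carries a cross-section, which is a smooth bounded domain in the plane orthogonal to it.

Fix a vertex $a$; we mostly omit it from the notation. Number its edges by $j=1,\dots,N$. Let $Q_j$ be their cross-sections, $A_j=|Q_j|$, let $\ve_j$ be the unit vectors pointing from $a$ along the edges, and put $y_j=x\cdot\ve_j$. The \emph{junction} at $a$ is a smooth domain $J=J_a\subset\R^3$. It consists of a bounded core and of $N$ outlets
\[
J_j=\{x_h+y_j\ve_j:\ x_h\in Q_j,\ y_j>L\},\qquad L>0,
\]
which have disjoint closures and are attached to the core along their bases. The domain $\Omega_\ep$ is the union of the sets $a+\ep J_a$, with each outlet cut at the middle of its edge. It is smooth for small $\ep$. At every vertex we assume:
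\begin{itemize}
\item[(G1)] No nonzero infinitesimal rigid motion is tangent to $\de J$.
\item[(G2)] Either none of the $Q_j$ is a disc or an annulus, or $J$ is invariant under a reflection that maps each outlet onto itself.
\end{itemize}
Condition (G1) holds whenever two edges at $a$ are not parallel. Condition (G2) covers the usual T- and Y-junctions of round pipes. If only its second alternative holds, we speak of the \emph{symmetric case}. A closed end of a pipe is a junction with $N=1$.

Put $\zeta=y_j$ in $J_j$ and $\zeta=L$ in the core. We cover $J$ by the \emph{cells}
\[
Z_0=\{\zeta<L+4\},\qquad Z_{j,n}=J_j\cap\{L+n-1<y_j<L+n+3\},\quad n\ge1,
\]
and write $n(Z_0)=0$, $n(Z_{j,n})=n$. The smaller sets $Z_0'=\{\zeta<L+3\}$ and $Z_{j,n}'=J_j\cap\{L+n<y_j<L+n+2\}$ still cover $J$, and consecutive ones overlap. Up to translations there are finitely many cells.

Let $\chi_j$ vanish outside $J_j$ and be a smooth function of $y_j$ in $J_j$, equal to $0$ for $y_j\le L+\frac12$ and to $1$ for $y_j\ge L+1$. We set $\vE_j=\chi_j\ve_j$.

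\subsection{Structural hypotheses for the 3D problem}

We take
\begin{equation}\label{const}
p(\rho)=\rho^\gamma,\quad\gamma>\tfrac32,\qquad
\St(\nabla\vu)=2\mu\,\Dv\vu+\eta\Div\vu\,\mathbb I,\quad\mu>0,\ \eta\ge0,
\end{equation}
where $\Dv\vu=\frac12(\nabla\vu+\nabla^T\vu)-\frac13\Div\vu\,\mathbb I$. On the walls we impose complete slip,
\begin{equation}\label{slip}
\vu\cdot\vn=0,\qquad[\St(\nabla\vu)\vn]\times\vn=0 .
\end{equation}
We write $\nu=\frac43\mu+\eta$, $H(\rho)=\rho^\gamma/(\gamma-1)$ and
\[
p(\rho|r)=p(\rho)-p(r)-p'(r)(\rho-r),\qquad H(\rho|r)=\frac{p(\rho|r)}{\gamma-1}.
\]
Two numbers $0<\underline\rho<\overline\rho$ are fixed throughout. The constants $c,C>0$ depend only on the network and on $\gamma,\mu,\eta,\underline\rho,\overline\rho$.

\subsection{The junction problem}

Magnifying a vertex by $1/\ep$ and dropping the time derivatives leads to
\begin{equation}\label{steady}
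\Div(R\vW)=0,\qquad R\vW\cdot\nabla\vW+\nabla p(R)=\Div\St(\nabla\vW)\quad\text{in }J,
\end{equation}
with \eqref{slip} on $\de J$. We look for solutions that become uniform in the outlets. For $\alpha>0$ let $X^k$ be the space of functions on $J$ with finite norm
\[
\|f\|_k=\sup_Z e^{\alpha n(Z)}\|f\|_{C^{k,1/2}(\overline Z)} .
\]
Let $Y^k$ consist of the scalar functions and vector fields of the form
\[
R=\sum_jR_j\chi_j+\hat R,\qquad\vW=\sum_jW_j\vE_j+\hat\vW,\qquad R_j,W_j\in\R,\quad\hat R,\hat\vW\in X^k,
\]
with the norm $\|R\|_{Y^k}=\sum_j|R_j|+\|\hat R\|_k$, and likewise for $\vW$. The subscript $j$ and the hat keep this meaning below. Finally, $\R^N_0=\{q\in\R^N:\sum_jq_j=0\}$.

\section{Concepts of solutions}

\subsection{Weak solutions to the 3D system}

A pair $(\rho,\vu)$ is a \emph{weak solution} of \eqref{ns1}--\eqref{ns2}, \eqref{slip} in $(0,T)\times\Omega_\ep$, with data $\rho_0$, $(\rho\vu)_0$ of finite energy, if:
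\begin{itemize}
\item $\rho\ge0$, $\rho\in C_{\rm weak}([0,T];L^\gamma)$, $\rho\vu\in C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)})$, $\vu\in L^2(0,T;W^{1,2})$, and $\vu\cdot\vn=0$ on $\de\Omega_\ep$;
\item equation \eqref{ns1} and its renormalized form
\begin{equation}\label{renorm}
\de_tb(\rho)+\Div(b(\rho)\vu)=\big(b(\rho)-\rho b'(\rho)\big)\Div\vu,\qquad b'\in C_c[0,\infty),
\end{equation}
hold weakly, initial values included, for test functions in $C^1([0,T]\times\overline{\Omega}_\ep)$;
\item equation \eqref{ns2} holds weakly, initial values included, for $C^1$ test fields tangent to $\de\Omega_\ep$;
\item for almost all $\tau$, the energy $\int(\frac12\rho|\vu|^2+H(\rho))(\tau)\,dx$ plus the dissipation $\ep\int_0^\tau\!\int\St(\nabla\vu):\nabla\vu\,dx\,dt$ does not exceed the initial energy.
\end{itemize}
For the existence theory when $\gamma>3/2$ we refer to \cite{FNP} and \cite[Chapter 7]{NS}. Our result applies to every weak solution.

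\subsection{Steady solutions in a junction}

The next theorem is proved in Section \ref{s:steady}. One value of $\alpha$ serves all vertices.

\begin{theorem}\label{t:steady}
Assume {\rm(G1)}, {\rm(G2)} and \eqref{const}. There are $\alpha,\delta_0>0$ and a map $(P,q)\mapsto(R,\vW)\in Y^3\times Y^3$ of class $C^3$ with bounded derivatives, defined for $\frac12\underline\rho^\gamma<P<2\overline\rho^\gamma$ and $q\in\R^N_0$, $|q|<\delta_0$, with the following properties. The pair $(R,\vW)$ solves \eqref{steady}, \eqref{slip}, and
\begin{gather}
\frac1N\sum_jp(R_j)=P,\qquad A_jW_j-\frac1N\sum_iA_iW_i=q_j,\label{param}\\
\|\vW\|_{Y^3}+\|R-P^{1/\gamma}\|_{Y^3}\le C|q|,\qquad\|\Div\vW\|_2\le C|q|^2.\label{size}
\end{gather}
Put $\Pi_j(P,q)=p(R_j)-P$ and $D_J=\int_J\St(\nabla\vW):\nabla\vW\,dx$. There is a symmetric positive definite operator $\mathsf M$ on $\R^N_0$, depending only on $J$ and $\mu$, such that
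\begin{gather}
|\Pi+\mathsf Mq|\le C|q|^2,\qquad c|q|^2\le D_J\le C|q|^2,\label{resist}\\
\Big|\gamma P\int_J\Div\vW\,dx-D_J\Big|\le C|q|^3,\label{expand}\\
\sum_jA_jR_jW_j=0,\qquad\sum_jA_jR_jW_j\Big(\frac12W_j^2+H'(R_j)\Big)=-D_J.\label{balance}
\end{gather}
\end{theorem}

\subsection{Classical solutions to the 1D system}

Let $(\tilde\rho,\tilde u)$ solve \eqref{euler} on each edge and be of class $C^2$ up to its end points for $t\in[0,T]$. At a vertex we write $\tilde\rho_j(t,y)$, $\tilde u_j(t,y)$, where $y$ is the distance from the vertex and $\tilde u_j$ is the component along $\ve_j$. Put
\[
P(t)=\frac1N\sum_jp(\tilde\rho_j(t,0)),\qquad q_j(t)=A_j\tilde u_j(t,0)-\frac1N\sum_iA_i\tilde u_i(t,0).
\]
We call $(\tilde\rho,\tilde u)$ a \emph{classical solution of the network problem} if $\underline\rho\le\tilde\rho\le\overline\rho$ and if, at every vertex, $|q|<\delta_0$ and
\begin{equation}\label{coupling}
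\sum_jA_j\tilde\rho_j\tilde u_j=0,\qquad p(\tilde\rho_j)=P+\Pi_j(P,q)\qquad\text{at }y=0 .
\end{equation}
These are $N$ conditions, because $\sum_j\Pi_j=0$. Let $(R,\vW)(t)$ be the steady flow with parameters $(P(t),q(t))$. Then
\begin{equation}\label{match}
\tilde\rho_j(t,0)=R_j(t),\qquad\tilde u_j(t,0)=W_j(t).
\end{equation}
The first identity is the definition of $\Pi$. By \eqref{param}, $A_j(\tilde u_j(t,0)-W_j)$ does not depend on $j$, and the two mass balances force it to vanish.

For small $q$, conditions \eqref{coupling} determine the waves leaving a vertex from those arriving at it. To see this, linearize at a state of rest with density $\rho_*$ and sound speed $c_*$, and suppose that no wave arrives. The perturbations then satisfy $p_j'=\rho_*c_*u_j'$ and $q_j'=A_ju_j'$, so that
\[
\rho_*c_*\sum_jA_j|u_j'|^2=\sum_jp_j'q_j'=-q'\cdot\mathsf Mq'\le0 .
\]
Hence they vanish, and the implicit function theorem applies. The standard theory \cite{LY}, \cite{LJ} therefore provides classical solutions for smooth compatible data, locally in time in general and on a prescribed interval for data close to a state of rest. In what follows the classical solution is given.

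\section{Main Result}

We extend the classical solution to $\Omega_\ep$ as $(\tilde\rho,\tilde\vu)=(\tilde\rho_j,\tilde u_j\ve_j)$ in the pipes and $(\tilde\rho,\tilde\vu)=(P^{1/\gamma},0)$ in the cores. A more accurate profile includes the junction flow. Let $\psi:\R\to[0,1]$ be smooth, with $\psi=1$ on $(-\infty,\frac12]$ and $\psi=0$ on $[\frac34,\infty)$. At the point $a+\ep x\in\Omega_\ep$, $x\in J_a$, put
\begin{equation}\label{profile}
r_\ep=\sum_j\tilde\rho_j(t,\ep y_j)\chi_j+\psi_1\hat R,\qquad
\vU_\ep=\sum_j\tilde u_j(t,\ep y_j)\vE_j+\psi_1\hat\vW,
\end{equation}
where $\psi_1=\psi(\ep^{1/4}\zeta)$. At a distance larger than $\ep^{3/4}$ from the vertices this is just $(\tilde\rho,\tilde\vu)$. For a weak solution $(\rho_\ep,\vu_\ep)$ we define
\[
\EE_\ep(t)=\frac1{\ep^2}\int_{\Omega_\ep}\Big(\frac12\rho_\ep|\vu_\ep-\vU_\ep|^2+H(\rho_\ep|r_\ep)\Big)dx ,
\]
with $\EE_\ep(0)$ computed from the initial data.

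\begin{theorem}\label{t:main}
Assume {\rm(G1)}, {\rm(G2)} and \eqref{const}. There is $\delta>0$, depending only on the network and on $\gamma,\mu,\eta,\underline\rho,\overline\rho$, with the following property.

Let $T>0$ and let $(\tilde\rho,\tilde u)$ be a classical solution of the network problem \eqref{euler}, \eqref{coupling} on $[0,T]$ with $|q(t)|\le\delta$ at all vertices and all times. Then there are $\ep_0,c_0,K>0$ such that, for $\ep<\ep_0$, every weak solution of \eqref{ns1}--\eqref{ns2}, \eqref{slip} in $(0,T)\times\Omega_\ep$ with
\begin{equation}\label{prepared}
\EE_\ep(0)\le c_0\,\ep
\end{equation}
satisfies
\begin{equation}\label{main1}
\operatorname*{ess\,sup}_{t\in(0,T)}\EE_\ep(t)+\sum_a\int_0^T\|\vu_\ep(t,a+\ep\,\cdot)-\vW(t)\|^2_{W^{1,2}(Z_0)}dt\le K\big(\EE_\ep(0)+\ep^2\big).
\end{equation}
In particular,
\begin{equation}\label{main2}
\operatorname*{ess\,sup}_{t\in(0,T)}\frac1{\ep^2}\int_{\Omega_\ep}\Big(\frac12\rho_\ep|\vu_\ep-\tilde\vu|^2+H(\rho_\ep|\tilde\rho)\Big)dx\le K\ep .
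\end{equation}
\end{theorem}

\begin{remark}
The junction flow need not be built into the data. From \eqref{size} and \eqref{match},
\begin{equation}\label{layer}
|r_\ep-\tilde\rho|+|\vU_\ep-\tilde\vu|\le(C|q|+K\ep)e^{-\alpha\zeta}.
\end{equation}
The plain data $(\tilde\rho,\tilde\vu)(0)$ thus give $\EE_\ep(0)\le C\ep\sum_a|q(0)|^2+K\ep^3$. They satisfy \eqref{prepared} if, for example, the gas is initially at rest at the vertices. Away from the vertices the classical solution need not be small.
\end{remark}

\begin{remark}
Continuity of the pressure, of the momentum flux or of the Bernoulli invariant would each imply $p(\tilde\rho_j)-P=O(|q|^2)$. By \eqref{resist}, none of them holds for the limit when $q$ is small and nonzero. By \eqref{balance}, the law \eqref{coupling} then dissipates energy.
\end{remark}

\begin{remark}
A larger viscosity closes the junctions. If $\ep\St$ is replaced by $\kappa_\ep\St$ and the initial energy is $O(\ep^2)$, the energy inequality and Lemma \ref{l:korn} give $\int_0^T\|\vu_\ep(t,a+\ep\,\cdot)\|^2_{W^{1,2}(Z_0)}dt=O(\ep/\kappa_\ep)$. Theorem \ref{t:main} concerns laminar flow at the critical viscosity. It makes no claim about $\kappa_\ep\ll\ep$, about large fluxes, about shocks, or about data violating \eqref{prepared}.
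\end{remark}

\section{Preliminary calculations}

\subsection{Estimates on $\rho$}

Put $\Psi(z)=z^2$ for $|z|\le1$ and $\Psi(z)=|z|^\gamma$ for $|z|>1$. Then $\Psi(z_1+z_2)\le C(\Psi(z_1)+\Psi(z_2))$. Fix a smooth nondecreasing function $b$ with $b(\rho)=\rho$ for $\rho\le4\overline\rho$ which is constant for $\rho\ge6\overline\rho$. For $\rho\ge0$ and $\varrho\in[\underline\rho/4,3\overline\rho]$ we have
\begin{equation}\label{psi}
\begin{gathered}
c\Psi(\rho-\varrho)\le p(\rho|\varrho)\le C\Psi(\rho-\varrho),\\
(p(\rho)-p(\varrho))(b(\rho)-\varrho)\ge c\Psi(\rho-\varrho),\\
|b(\rho)-\varrho|^2+|b(\rho)-\rho b'(\rho)|^2\le C\Psi(\rho-\varrho).
\end{gathered}
\end{equation}
This follows from Taylor's formula near $\rho=\varrho$ and from the growth at infinity. Let $\gamma_0=\min\{\gamma,2\}>\frac32$. Separating $\{|z|\le1\}$ from $\{|z|>1\}$, we get for any subset $E$ of a cell
\begin{equation}\label{lgamma}
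\|z\|_{L^{\gamma_0}(E)}^2\le C\int_E\Psi(z)\,dx\qquad\text{whenever }\int_E\Psi(z)\,dx\le C .
\end{equation}

\subsection{Korn and Poincar\'e inequalities}

We use two known facts about a bounded Lipschitz domain $Z\subset\R^3$. The first is Korn's inequality \cite{Dain},
\begin{equation}\label{dain}
\inf_{\vk}\|\vv-\vk\|_{W^{1,2}(Z)}\le C\|\Dv\vv\|_{L^2(Z)} .
\end{equation}
The infimum is taken over the kernel of $\Dv$, which consists of the fields
\[
\vk=\mathbf a+Bx+\lambda x+2(\mathbf c\cdot x)x-|x|^2\mathbf c,\qquad B^T=-B .
\]
The second is the existence of the Bogovskii operator $\BB$, a linear right inverse of the divergence on functions of zero mean, with
\begin{equation}\label{bog}
\|\BB f\|_{W^{1,m}_0(Z)}\le C_m\|f\|_{L^m(Z)},\qquad\|\BB\Div\mathbf g\|_{L^m(Z)}\le C_m\|\mathbf g\|_{L^m(Z)}
\end{equation}
for $1<m<\infty$. In the second estimate $\Div\mathbf g$ is the functional $\varphi\mapsto-\int_Z\mathbf g\cdot\nabla\varphi$ on $W^{1,m'}(Z)$. See \cite{GHH} and \cite[Chapter 10]{FN}.

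\begin{lemma}\label{l:korn}
Let $Z$ be a cell, $n=n(Z)$, and let $\vv$ be a $W^{1,2}$ field tangent to $\de J$.
\begin{itemize}
\item[(i)] $\|\vv\|_{W^{1,2}(Z)}\le C(1+n)^3\|\Dv\vv\|_{L^2(\{\zeta<L+n+4\})}$.
\item[(ii)] Let $Z=Z_{j,n}$ and $\int_Z\vv\cdot\ve_j\,dx=0$. In the symmetric case let $\vv$ be invariant under the reflection. Then $\|\vv\|_{W^{1,2}(Z)}\le C\|\Dv\vv\|_{L^2(Z)}$.
\item[(iii)] If $E\subset Z$ and $|E|\ge|Z|/2$, then $\|\vv\|_{L^2(Z)}\le C(\|\Dv\vv\|_{L^2(Z)}+\|\vv\|_{L^2(E)})$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a field $\vk$ as above is tangent to a piece $\de Q_j\times(y',y'')$ of the wall of an outlet. Write $x=(x_h,y)$. For $x_h\in\de Q_j$, the polynomial $y\mapsto\vk\cdot\vn$ vanishes identically. Its quadratic coefficient gives $\mathbf c_h\cdot\vn=0$ on $\de Q_j$, so $\mathbf c_h=0$. Its linear coefficient gives $(B\ve_j+2c_yx_h)\cdot\vn=0$. Integrating over $\de Q_j$ we find $c_y=0$, and then $B\ve_j=0$. Integrating the constant coefficient we find $\lambda=0$. Thus $\vk$ is a rigid motion tangent to the whole outlet. It is the sum of a multiple of $\ve_j$ and, if $Q_j$ is a disc or an annulus, of a rotation about the axis.

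In (ii), the integral condition excludes the translation. The rotation is excluded by (G2), since it is odd under the reflection. On $Z_0$, every tangent $\vk$ vanishes by (G1). Hence \eqref{dain} and the usual compactness argument give (ii), and (i) for $Z_0$.

For (i) in general, let $\vk_i$ be optimal in \eqref{dain} on $Z_{j,i}$, and let $\vk_0=0$. On the overlap of two consecutive cells, the $L^2$ norm of $\vk_i-\vk_{i-1}$ is bounded by $C$ times the norm of $\Dv\vv$ on these cells. This difference is a quadratic polynomial, so its $W^{1,2}(Z_{j,n})$ norm is at most $C(1+n)^2$ times larger. Summation over $i\le n$ gives (i).

Finally, by compactness, $|\{x\in Z:|\vk|<t\}|\to0$ as $t\to0$, uniformly over quadratic polynomials with $\|\vk\|_{L^2(Z)}=1$. So $\|\vk\|_{L^2(Z)}\le C\|\vk\|_{L^2(E)}$ uniformly in $E$, and (iii) follows from \eqref{dain}.
\end{proof}

\subsection{Construction of the steady flow}\label{s:steady}

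In the symmetric case, all functions in this subsection are invariant under the reflection. We split \eqref{steady} into a Stokes problem and a transport equation by means of the effective pressure $F=p(R)-\nu\Div\vW$, in the spirit of Novotn\'y and Padula \cite{NP}.

\begin{lemma}\label{l:stokes}
Let $\alpha>0$ be small enough and $2\le k\le7$. For $\vf,g\in X^k$, $q\in\R^N_0$ and $P\in\R$ there is a unique $(\vW,F)\in Y^{k+1}\times Y^{k+1}$ satisfying \eqref{slip} and
\[
\begin{gathered}
-\Div\St(\nabla\vW)+\nabla(F+\nu g)=\vf,\qquad\Div\vW=g,\\
A_jW_j=q_j+\frac1N\int_Jg\,dx,\qquad\frac1N\sum_jF_j=P .
\end{gathered}
\]
Moreover, $\|\vW\|_{Y^{k+1}}+\|F-P\|_{Y^{k+1}}\le C(|q|+\|\vf\|_k+\|g\|_k)$.
\end{lemma}

\begin{proof}
The difference of two solutions has a decaying velocity. Testing with it and using Lemma \ref{l:korn}(i) gives uniqueness. For existence we may assume $P=0$ and $|q|+\|\vf\|_k+\|g\|_k\le1$. The fields $\vE_j$ satisfy \eqref{slip}. So $\vw=\hat\vW$ and $\pi=F+\nu g$ must satisfy \eqref{slip} and
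\[
-\Div\St(\nabla\vw)+\nabla\pi=\tilde\vf,\qquad\Div\vw=\tilde g,
\]
where $\tilde\vf=\vf+\sum_jW_j\Div\St(\nabla\vE_j)$ and $\tilde g=g-\sum_jW_j\chi_j'$. Note that $\int_J\tilde g=0$.

\emph{Weak solution.} Use a partition of unity and pass the mean values from each cell to its inner neighbour. This gives $\tilde g=\sum_Zg_Z$, where $g_Z$ is supported in $\overline Z$, has zero mean, and $\|g_Z\|_{L^2}\le Ce^{-\alpha n(Z)}$. The field $\vw_1=\sum_Z\BB g_Z$, symmetrized if necessary, solves $\Div\vw_1=\tilde g$ and has the same decay in $W^{1,2}(Z)$.

We seek $\vw_2=\vw-\vw_1$ among the solenoidal tangent fields in $W^{1,2}(J)$. The flux of such a field through the sections of an outlet is constant, hence zero. By Lemma \ref{l:korn}(i) on $Z_0$ and (ii) on the other cells,
\begin{equation}\label{cellkorn}
\|\vw_2\|_{W^{1,2}(Z)}\le C\|\Dv\vw_2\|_{L^2(Z)}\qquad\text{for every cell }Z .
\end{equation}
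The Lax--Milgram lemma yields $\vw_2$. In the symmetric case the weak formulation holds trivially for odd test fields as well. By de Rham's theorem there is a pressure $\pi$ for which the weak formulation holds for all tangent test fields of bounded support. Denoting by $(\pi)_Z$ its mean over $Z$, we get from \eqref{bog}
\begin{equation}\label{cellpress}
\|\pi-(\pi)_Z\|_{L^2(Z)}\le C\big(\|\nabla\vw\|_{L^2(Z)}+\|\tilde\vf\|_{L^2(Z)}\big).
\end{equation}

\emph{Decay.} For $\zeta_0\ge L$ put $\varpi=e^{\alpha\zeta_0-2\alpha|\zeta-\zeta_0|}$ and test with $\varpi^2\vw_2$. This is allowed because $(\pi)_Z$ grows at most linearly. The pressure contributes $\int\pi\nabla\varpi^2\cdot\vw_2$. Since $\vw_2$ has zero flux through every section, we may subtract from $\pi$ a constant on each unit slab and use \eqref{cellpress}. Write $\mathsf N=\|\varpi\vw_2\|_{L^2}+\|\varpi\nabla\vw_2\|_{L^2}$. By \eqref{cellkorn} and $|\nabla\varpi|\le2\alpha\varpi$,
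\[
\mathsf N^2\le C\alpha\mathsf N^2+C\mathsf N\big(\|\varpi\tilde\vf\|_{L^2}+\|\varpi\nabla\vw_1\|_{L^2}\big),
\]
where $C$ is independent of $\alpha\le1$. Fix $\alpha$ with $C\alpha\le\frac12$. The last bracket is bounded uniformly in $\zeta_0$, because $\varpi e^{-\alpha\zeta}\le e^{-\alpha|\zeta-\zeta_0|}$. Thus $\|\vw\|_{W^{1,2}(Z)}\le Ce^{-\alpha n(Z)}$. By \eqref{cellpress}, $\pi$ converges at the same rate to a constant in each outlet. We normalize these constants to have mean zero.

\emph{Regularity.} The local regularity theory for the Stokes system with slip conditions \cite{SS}, \cite{ADN}, applied to the pairs $Z'\subset Z$, bounds $\vW$ in $Y^{k+1}$ and $F$ in $Y^k$. To gain one derivative of $F$, write the equation as $\nabla F=\vf-\mu\curl\curl\vW$. On the wall, \eqref{slip} gives $\curl\vW\times\vn=2(\vW\cdot\nabla)\vn$. Therefore
\[
\Delta F=\Div\vf,\qquad\de_\vn F=\vf\cdot\vn-2\mu\Div_{\de J}\big((\vW\cdot\nabla)\vn\big).
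\]
In the outlets $(\ve_j\cdot\nabla)\vn=0$, so $\vW$ may be replaced there by $\hat\vW$. The Neumann datum is thus of class $C^{k,1/2}$ and decays like $e^{-\alpha\zeta}$. The local Schauder estimates for the Neumann problem bound $F$ in $Y^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:steady}]
Let $\vV\in Y^7$ be tangent to $\de J$ and small, and let $\Gamma_s$ be its flow. The only bounded $C^1$ solution of $g+\vV\cdot\nabla g=h$ is $g=\int_0^\infty e^{-s}h\circ\Gamma_{-s}\,ds$. The derivatives of $\Gamma_{-s}$ up to order $7$, their H\"older seminorms, and the factor by which $\Gamma_{-s}$ changes $e^{\alpha\zeta}$ are all bounded by $C\exp(C\|\vV\|_{Y^7}s)$. Hence
\begin{equation}\label{transport}
\|g\|_k\le C\|h\|_k,\qquad1\le k\le7 .
\end{equation}

Given $(\vf,g)$ with $\|(\vf,g)\|_7\le\delta_0$, take $(\vW,F)$ from Lemma \ref{l:stokes} and put $\pi=F+\nu g$. Define $(\vf^*,g^*)$ by
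\begin{equation}\label{iteration}
\vf^*=-\pi^{1/\gamma}\,\vW\cdot\nabla\vW,\qquad g^*+\vV\cdot\nabla g^*=h,
\end{equation}
where $\vV=\nu\vW/(\gamma\pi)$ and $h=-\vW\cdot\nabla F/(\gamma\pi)$. The scalar space $Y^k$ is a Banach algebra, $X^k$ is an ideal in it, and derivatives map $Y^{k+1}$ into $X^k$. Since $\|\pi-P\|_{Y^7}\le C\delta_0$, the powers of $\pi$ are bounded in $Y^7$ and depend analytically on $\pi$. Lemma \ref{l:stokes} and \eqref{transport} give
\begin{equation}\label{quadratic}
\|(\vf^*,g^*)\|_7\le C\big(|q|+\|(\vf,g)\|_7\big)^2 .
\end{equation}
For two pairs $(\vf_i,g_i)$, the difference $g_1^*-g_2^*$ solves the transport equation with field $\vV_1$ and right-hand side $h_1-h_2-(\vV_1-\vV_2)\cdot\nabla g_2^*$. The same estimates with $k=6$ give
\[
\|(\vf_1^*-\vf_2^*,g_1^*-g_2^*)\|_6\le C\delta_0\|(\vf_1-\vf_2,g_1-g_2)\|_6 .
\]
The ball of radius $\delta_0$ in $X^7$ is closed in $X^6$. For small $\delta_0$ it therefore contains exactly one fixed point, the limit of the iterates of $(0,0)$. By \eqref{quadratic} the ball of radius $|q|$ is invariant too, so the fixed point satisfies $\|(\vf,g)\|_7\le C|q|^2$. Put $R=\pi^{1/\gamma}$. The transport equation becomes $\gamma\pi\Div\vW+\vW\cdot\nabla\pi=0$, that is, $\Div(R\vW)=0$. This proves \eqref{steady}, \eqref{param} and \eqref{size}.

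For the dependence on $\lambda=(P,q/\delta_0)$ we use the norm $\sum_{i=0}^4\sup\|\de_\lambda^i(\vf,g)\|_{7-i}$, where $\de_\lambda^i$ runs through the difference quotients of order $i$. The linear estimate of Lemma \ref{l:stokes} and the product estimates carry over to this norm. So does \eqref{transport}, by induction on $i$. Indeed, $\de^i_\lambda g^*$ solves a transport equation whose right-hand side consists of $\de_\lambda^ih$ and of terms $\de_\lambda^{i-l}\vV\cdot\nabla\de_\lambda^lg^*$ with $l<i$, and $\|\nabla\de^l_\lambda g^*\|_{7-i}\le C\|\de^l_\lambda g^*\|_{7-l}$. Hence \eqref{iteration} maps the ball of radius $\delta_0$ in this norm into the ball of radius $C\delta_0^2$. For small $\delta_0$ all iterates, and so their limit, lie in the former ball. Thus $(R,\vW)$ has bounded difference quotients up to order four in $Y^3$, and is of class $C^3$.

Let $(\vW^0[q],F^0[q])$ be the solution in Lemma \ref{l:stokes} with $\vf=0$, $g=0$, $P=0$, and put $(\mathsf Mq)_j=-F_j^0[q]$. Integration by parts gives
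\[
q'\cdot\mathsf Mq=\int_J\St(\nabla\vW^0[q]):\nabla\vW^0[q']\,dx .
\]
So $\mathsf M$ is symmetric, and it is positive definite by Lemma \ref{l:korn}(i). Since $(\vW,F-P)$ differs from $(\vW^0,F^0)$ by at most $C|q|^2$, we obtain \eqref{resist}.

Multiplying the momentum equation by $\vW$, we find
\[
\gamma\int_Jp(R)\Div\vW\,dx=-\int_J\vW\cdot\nabla p(R)\,dx=D_J+\int_JR\,(\vW\cdot\nabla\vW)\cdot\vW\,dx .
\]
With \eqref{size} this gives \eqref{expand}. Finally, \eqref{balance} follows by integrating $\Div(R\vW)=0$ and
\[
\Div\Big(R\vW\big(\tfrac12|\vW|^2+H'(R)\big)-\St(\nabla\vW)\vW\Big)=-\St(\nabla\vW):\nabla\vW .\qedhere
\]
\end{proof}

\section{Relative entropy balance}

From now on we measure both length and time in units of $\ep$. The weak solution, denoted by $(\rho,\vu)$, then solves \eqref{ns1}--\eqref{ns2} without the factor $\ep$ in $(0,T/\ep)\times\OO$, where $\OO=\ep^{-1}\Omega_\ep$ and $|\OO|\le C/\ep$. The classical solution and the parameters $P,q$ depend on the slow time $s=\ep t$. Near a vertex we identify $\OO$ with a part of $J$.

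The constants $K$ may depend on $T$, on the classical solution and on $\delta$, but not on $\ep$ or on the weak solution. We take $\ep$ as small as needed in terms of the same quantities. In particular, $\ep\le\delta^2$.

Let $r>0$ and $\vU$ be $C^1$ functions with $\vU\cdot\vn=0$. Put $\vv=\vu-\vU$, $\sigma=\rho-r$ and
\[
\EE=\int_\OO\Big(\frac12\rho|\vv|^2+H(\rho|r)\Big)dx,\qquad\DD=\int_\OO\St(\nabla\vv):\nabla\vv\,dx .
\]
By Feireisl, Jin and Novotn\'y \cite{FJN}, every weak solution satisfies
\begin{equation}\label{rei}
\EE(\tau)\le\YY(\tau):=\EE(0)+\int_0^\tau(\RR-\DD)\,dt\qquad\text{for almost all }\tau,
\end{equation}
where
\begin{multline}\label{rem0}
\RR=\int_\OO\Big(-\rho(\de_t\vU+\vu\cdot\nabla\vU)\cdot\vv-\St(\nabla\vU):\nabla\vv-(p(\rho)-p(r))\Div\vU\\
-\sigma\,\de_tH'(r)+(r\vU-\rho\vu)\cdot\nabla H'(r)\Big)dx .
\end{multline}

\medskip
\noindent\emph{Step 0: The test functions.}
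At each vertex put
\[
\II=\{\zeta<\ep^{-1/4}\},\qquad\II'=\{\zeta<2\ep^{-1/4}\},\qquad\omega=e^{-\alpha\zeta/2}\,1_\II,
\]
\[
\rho_*=P^{1/\gamma},\qquad\beta=|q|+\ep^{1/2}\le2\delta,\qquad\vW^\ep=\sum_jW_j\vE_j+\psi_1\hat\vW .
\]
The gradient of $\vW^\ep$ is supported in $\overline\II$, and by \eqref{size}
\begin{equation}\label{Wep}
|\nabla\vW^\ep|+|\nabla^2\vW^\ep|\le C|q|\omega,\qquad|\nabla\vW^\ep-\nabla\vW|\le C\ep e^{-\alpha\zeta/2}.
\end{equation}
The profile \eqref{profile} stores in the junction the excess mass
\[
m(s)=\int_\II r_\ep\,dx-\sum_jA_j\int_0^{\ep^{-1/4}}\tilde\rho_j(s,\ep y)\,dy .
\]
It equals $\int_J\psi_1\hat R\,dx-\sum_jA_j\int_0^{L+1}(1-\chi_j)\tilde\rho_j\,dy$, so $\|m\|_{C^2[0,T]}\le K$. We supply this mass through the first pipe. Let $\ell$ be a third of the length of the shortest edge and $\psi_2=\psi(\ep\zeta/\ell)$. Near each vertex we take
\begin{equation}\label{test}
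r=r_\ep,\qquad\vU=\vU_\ep-\ep\,\theta(s)\,\psi_2\vE_1,\qquad\theta=\frac{m'}{A_1R_1}.
\end{equation}
The fields $\vE_j$ and $\hat\vW$ satisfy both conditions \eqref{slip}. Multiplication by a smooth function of $\zeta$ preserves them, since $\nabla\zeta\cdot\vn=0$. Hence $\vU$ and $\vW^\ep$ satisfy \eqref{slip}. From \eqref{size} and \eqref{match}, for small $\delta$ and $\ep$,
\begin{equation}\label{beta}
\tfrac12\underline\rho\le r\le2\overline\rho\ \text{ in }\OO,\qquad|r-\rho_*|+|\vU|+|\nabla\vU|+|\de_t\vU|\le C\beta\ \text{ in }\II' .
\end{equation}

\medskip
\noindent\emph{Step 1: The residuals.} Put
\[
\mathfrak g=\de_tr+\Div(r\vU),\qquad\mathfrak f=r(\de_t\vU+\vU\cdot\nabla\vU)+\nabla p(r)-\Div\St(\nabla\vU).
\]

\begin{lemma}\label{l:res}
On the part of $\OO$ that belongs to a given vertex,
\[
|\nabla\vU-\nabla\vW^\ep|\le K\ep,\qquad|\nabla^2\vU-\nabla^2\vW^\ep|+|\mathfrak f|\le K(\ep\omega+\ep^2).
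\]
Moreover, $|\mathfrak g-\ep G|\le K\ep^2$ for a function $G$ with $|G|\le K\omega$ and $\int_\II G\,dx=0$.
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ involves constants $K$. The bounds on the derivatives of
\[
\vU-\vW^\ep=\sum_j(\tilde u_j-W_j)\vE_j-\ep\theta\psi_2\vE_1
\]
follow from \eqref{match}. Let $\mathfrak g^0$, $\mathfrak f^0$ be the residuals of $(r_\ep,\vU_\ep)$. We claim that
\begin{equation}\label{res0}
\mathfrak g^0=O(\ep\omega),\qquad\mathfrak f^0=O(\ep\omega+\ep^2).
\end{equation}
Outside $\II$ the profile is the one-dimensional solution, whose only residual is the viscous term $O(\ep^2)$. In $\II\cap\{\zeta\ge\frac12\ep^{-1/4}\}$ it differs from this solution, with the relevant derivatives, by $O(e^{-\alpha\zeta})=O(\ep\omega)$. For $\zeta\le L+1$ it differs from $(R,\vW)$ by $O(\ep)$ in $C^2$, and its time derivative is $O(\ep)$.

In the remaining region the profile is $(\tilde\rho_j+\hat R,\tilde u_j\ve_j+\hat\vW)$. Subtract from its residual that of the one-dimensional solution. The result is a smooth function of two groups of variables: the one-dimensional solution with its derivatives, and $(\hat R,\hat\vW)$ with their derivatives. It vanishes when the second group does. It also vanishes if the first group is replaced by the constant state $(R_j,W_j\ve_j)$ and the time derivatives are dropped, since both $(R,\vW)$ and this state solve \eqref{steady}. The replacement changes the first group by $O(\ep\zeta)$. The second group is $O(e^{-\alpha\zeta})$, and its time derivative is $O(\ep e^{-\alpha\zeta})$. So the result is $O(\ep\zeta e^{-\alpha\zeta})=O(\ep\omega)$, which proves \eqref{res0}.

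The corrector in \eqref{test} is $O(\ep)$, its time derivative is $O(\ep^2)$, and its first and second space derivatives are $O(\ep\omega+\ep^2)$. As $\nabla\vU_\ep=O(\omega+\ep)$, we get $\mathfrak f-\mathfrak f^0=O(\ep\omega+\ep^2)$. Next,
\[
\mathfrak g-\mathfrak g^0=-\ep\theta\,\de_{y_1}(\psi_2\chi_1r)=-\ep\theta\,\de_{y_1}\big(R_1\chi_1^2+\chi_1\psi_1\hat R\big)+O(\ep^2).
\]
We take $G=\ep^{-1}\mathfrak g^0-\theta\,\de_{y_1}(R_1\chi_1^2+\chi_1\psi_1\hat R)$. The divergence theorem, \eqref{euler} and \eqref{coupling} give
\[
\int_\II\mathfrak g^0\,dx=\ep m'+\sum_jA_j\tilde\rho_j\tilde u_j\big|_{y=0}=\ep m' .
\]
Hence $\int_\II G\,dx=m'-\theta A_1R_1=0$.
\end{proof}

\noindent\emph{Step 2: The remainder.}
In \eqref{rem0} we use $r\vU-\rho\vu=-\sigma\vU-\rho\vv$ and
\[
\de_tH'(r)+\vU\cdot\nabla H'(r)=H''(r)\mathfrak g-p'(r)\Div\vU .
\]
We also integrate the viscous term by parts, with no boundary term thanks to \eqref{slip}. This gives
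\[
\RR=-\int_\OO\Big(\rho\,\vv\otimes\vv:\nabla\vU+\frac\sigma r\,\vv\cdot\Div\St(\nabla\vU)+p(\rho|r)\Div\vU+\frac\rho r\,\vv\cdot\mathfrak f+H''(r)\sigma\mathfrak g\Big)dx .
\]
By Lemma \ref{l:res}, $\RR=\sum_a(I_1+I_2+I_3+I_4)+I_5$, where
\begin{align*}
I_1&=-\int_\II\rho\,\vv\otimes\vv:\nabla\vW^\ep\,dx,&I_2&=-\int_\II\frac\sigma r\,\vv\cdot\Div\St(\nabla\vW^\ep)\,dx,\\
I_3&=-\int_\II p(\rho|r)\Div\vW^\ep\,dx,&I_4&=-\ep\int_\II H''(r)\,\sigma G\,dx,
\end{align*}
and
\begin{equation}\label{I5a}
|I_5|\le K\ep\EE+K\ep\sum_a\int\omega(1+\rho)|\vv|\,dx+K\ep^2\int_\OO\big((1+\rho)|\vv|+|\sigma|\big)dx .
\end{equation}

\medskip
\noindent\emph{Step 3: Local quantities.}
The function $\YY$ in \eqref{rei} is continuous. Until the end of Section \ref{s:press} we work on an interval $[0,\tau_*]$ on which
\begin{equation}\label{boot}
\YY\le\EE_* .
\end{equation}
Here $\EE_*\in(0,1]$ is a small constant with the same dependence as $c$. Then $\EE\le\EE_*$ almost everywhere. By \eqref{psi} and \eqref{lgamma}, for every cell $Z$,
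\begin{equation}\label{EZ}
E_Z:=\int_Z\Psi(\sigma)\,dx\le C\EE,\qquad\|\sigma\|^2_{L^{\gamma_0}(Z)}\le CE_Z,\qquad\|\rho\|_{L^{\gamma_0}(Z)}\le C .
\end{equation}
Choose smooth cut-off functions $\kappa_Z=\kappa_Z(\zeta)\in[0,1]$, equal to $1$ on $Z'$ and to $0$ near $\de Z\cap J$, which are translates of one another in the outlets. Put
\[
c_Z=\frac{\int_Z\kappa_Z(b(\rho)-r)\,dx}{\int_Z\kappa_Z\,dx},\qquad\text{so that}\quad c_Z^2\le CE_Z\le C\EE .
\]
At each vertex we now single out the mean perturbation of the density, its oscillation, and the local dissipation:
\[
\bar\sigma=c_{Z_0},\qquad\xi=\frac{\bar\sigma}{\rho_*},\qquad\FF=\int\omega\,\Psi(\sigma-\bar\sigma)\,dx,\qquad\DD_a=\int_{\II'}\St(\nabla\vv):\nabla\vv\,dx .
\]
Note that $\xi^2\le C\EE$ and $\sum_a\DD_a\le\DD$. For each cell $Z$ that meets $\II$, Lemma \ref{l:korn}(i), Sobolev's embedding and \eqref{lgamma} give
\begin{equation}\label{local}
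\begin{gathered}
\|\vv\|_{L^6(Z)}\le C\|\vv\|_{W^{1,2}(Z)}\le C(1+n(Z))^3\DD_a^{1/2},\\
\|\sigma-\bar\sigma\|_{L^{\gamma_0}(Z\cap\II)}\le Ce^{\alpha n(Z)/4}\FF^{1/2}.
\end{gathered}
\end{equation}
We apply H\"older's inequality on each cell and sum. As $\gamma_0>\frac32$, we obtain
\begin{equation}\label{weighted}
\begin{aligned}
\int\omega\rho|\vv|^2dx&\le C\DD_a,&\int\omega(1+\rho)|\vv|\,dx&\le C\DD_a^{1/2},\\
\int\omega|\sigma-\bar\sigma|\,dx&\le C\FF^{1/2},\quad&\int\omega|\sigma-\bar\sigma||\vv|\,dx&\le C\FF^{1/2}\DD_a^{1/2}.
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 4: The term $I_5$.}
If $\EE_*$ is small, then $\rho\ge\underline\rho/4$ on at least half of each cell. The cells cover $\OO$ with bounded overlap, so Lemma \ref{l:korn}(iii) yields $\|\vv\|^2_{L^2(\OO)}\le C(\DD+\EE)$. Also $\int_\OO\rho\,dx\le C/\ep$ and $|\sigma|\le\Psi(\sigma)^{1/2}+\Psi(\sigma)$. The last term of \eqref{I5a} is therefore at most $K\ep^{3/2}(\DD+\EE)^{1/2}+K\ep^2\EE$. By \eqref{weighted} the second term is at most $K\ep\DD^{1/2}$. For small $\ep$, Young's inequality gives
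\begin{equation}\label{I5}
|I_5|\le\delta\DD+K(\ep\EE+\ep^2).
\end{equation}

\medskip
\noindent\emph{Step 5: The junction terms.}
By \eqref{Wep} and \eqref{weighted}, $I_1\le C|q|\DD_a$.

For $I_2$ we note that $|\sigma/r-\xi|\le C(|\sigma-\bar\sigma|+\beta|\xi|)$ in $\II$, by \eqref{beta}. We integrate by parts in the term containing the constant $\xi$ and get
\[
I_2\le\xi\int_\II\St(\nabla\vW^\ep):\nabla\vv\,dx+C|q|\DD_a^{1/2}\big(\FF^{1/2}+\beta|\xi|\big).
\]

For $I_3$ we start from the identity
\[
p(\rho|r)=p(r+\bar\sigma|r)+p(\rho|r+\bar\sigma)+\big(p'(r+\bar\sigma)-p'(r)\big)(\sigma-\bar\sigma).
\]
We have $p(\rho_*+\bar\sigma|\rho_*)=P\,\Phi(\xi)$ with $\Phi(\xi)=(1+\xi)^\gamma-1-\gamma\xi$. Hence, by \eqref{psi} and \eqref{beta},
\[
|p(\rho|r)-P\,\Phi(\xi)|\le C\big(\Psi(\sigma-\bar\sigma)+|\xi||\sigma-\bar\sigma|+\beta\xi^2\big)\quad\text{in }\II .
\]
Replacing $\Div\vW^\ep$ by $\Div\vW$ costs $K\ep\EE$, and so does the tail $P\Phi(\xi)\int_{J\setminus\II}\Div\vW$. Now $|\Div\vW|\le C|q|^2\omega$ in $\II$, and \eqref{expand} gives
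\[
I_3\le-\frac{\Phi(\xi)}\gamma D_J+C|q|^2\big(\FF+|\xi|\FF^{1/2}+\beta\xi^2\big)+K\ep\EE .
\]

In $I_4$ we may subtract the constant $H''(\rho_*)\bar\sigma$ from $H''(r)\sigma$, because $G$ has zero mean. This gives $I_4\le K\ep(\FF^{1/2}+\beta|\xi|)$.

We add the four estimates and use Young's inequality, $\beta\le2\delta$, and
\begin{equation}\label{betaxi}
\beta^2\xi^2\le2|q|^2\xi^2+C\ep\EE .
\end{equation}
The outcome is
\begin{multline}\label{I14}
I_1+I_2+I_3+I_4\le\xi\int_\II\St(\nabla\vW^\ep):\nabla\vv\,dx-\frac{\Phi(\xi)}\gamma D_J\\
+C\delta\big(\DD_a+|q|^2\xi^2+\FF\big)+K(\ep\EE+\ep^2).
\end{multline}

\section{Dissipative terms}

Gronwall's lemma on an interval of length $T/\ep$ can handle only the last term of \eqref{I14}. We show that the other terms are absorbed by the dissipation.

\subsection{Viscosity terms}\label{s:visc}

Since $\gamma>\frac32$, we can fix $\vartheta<1$ with
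\[
\frac1{4\vartheta}<\frac{\gamma-1}2 .
\]
The bilinear form $\St(A):B$ is symmetric and nonnegative. By \eqref{Wep},
\[
\xi\int_\II\St(\nabla\vW^\ep):\nabla\vv\,dx\le\vartheta\DD_a+\frac{\xi^2}{4\vartheta}(D_J+C\ep).
\]
On the other hand, $\Phi(\xi)/\gamma=\frac{\gamma-1}2\xi^2+O(|\xi|^3)$ and $\xi^2\le C\EE_*$. We fix $\EE_*$ so small that $\Phi(\xi)/\gamma\ge(\frac1{4\vartheta}+c)\xi^2$. Since $D_J\ge c|q|^2$ by \eqref{resist},
\[
\xi\int_\II\St(\nabla\vW^\ep):\nabla\vv\,dx-\frac{\Phi(\xi)}\gamma D_J\le\vartheta\DD_a-c|q|^2\xi^2+C\ep\EE .
\]
Combine this with \eqref{I5} and \eqref{I14}. There is $c_1>0$, independent of $\delta$, such that for small $\delta$
\begin{equation}\label{RD}
\RR-\DD\le-c_1\Big(\DD+\sum_a|q|^2\xi^2\Big)+C\delta\sum_a\FF+K(\ep\EE+\ep^2).
\end{equation}

\subsection{Pressure terms}\label{s:press}

It remains to estimate $\FF$. We use the test function of the classical pressure estimate \cite{FP}. Its use for recovering dissipation of the density from weak solutions is also known, see \cite{FZZ}. What we need here is a local version in which $\xi$ appears only with the factor $|q|$.

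\begin{lemma}\label{l:press}
If $\delta$ is small, then at each vertex and for almost all $\tau\in(0,\tau_*)$,
\[
\int_0^\tau\FF\,dt\le C\big(\EE(0)+\EE(\tau)\big)+C\int_0^\tau\big(\DD_a+|q|^2\xi^2\big)dt+K\int_0^\tau(\ep\EE+\ep^2)\,dt .
\]
\end{lemma}

\begin{proof}
Let $Z$ be a cell such that $Z'$ meets $\II$; then $Z\subset\II'$. Write $\|\cdot\|_{L^m}$ for norms over $Z$, and put
\[
h=b(\rho)-r-c_Z,\qquad\varphi=\BB(\kappa_Zh),\qquad F_Z=\int_Z\kappa_Z\Psi(\sigma-c_Z)\,dx,\qquad V=\|\vv\|_{W^{1,2}(Z)} .
\]
The function $\kappa_Zh$ is bounded and has zero mean. For small $\EE_*$ we have $r+c_Z\in[\underline\rho/4,3\overline\rho]$. So \eqref{psi} and \eqref{bog} give
\begin{equation}\label{phi}
\|\varphi\|_{W^{1,2}}^2\le CF_Z\le CE_Z,\qquad\|\varphi\|_{W^{1,m}}\le C_m\quad(m<\infty).
\end{equation}

\emph{The time derivative of $\varphi$.} By \eqref{renorm} and the definition of $\mathfrak g$,
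\[
\de_t\big(\kappa_Z(b(\rho)-r)\big)=-\Div(\kappa_Z\Xi)+\Theta,
\]
where
\[
\Xi=b(\rho)\vv+(b(\rho)-r)\vU,\qquad\Theta=\Xi\cdot\nabla\kappa_Z+\kappa_Z\big(b(\rho)-\rho b'(\rho)\big)\Div\vu-\kappa_Z\mathfrak g .
\]
This holds for test functions that need not vanish on $\de Z$. Hence $\dot c_Z=\int\Theta/\int\kappa_Z$ and
\[
\de_t\varphi=-\BB\Div(\kappa_Z\Xi)+\BB(\Theta-\kappa_Z\dot c_Z).
\]
By \eqref{psi}, \eqref{beta} and Lemma \ref{l:res},
\[
\|\Xi\|_{L^2}+\|\Theta\|_{L^2}\le C(V+\beta E_Z^{1/2})+K\ep,\qquad\|\Xi\|_{L^6}\le C(V+\beta).
\]
Since $K\ep\le\beta$ for small $\ep$, \eqref{bog} yields
\begin{equation}\label{phit}
\|\de_t\varphi\|_{L^2}\le C(V+\beta E_Z^{1/2})+K\ep,\qquad\|\de_t\varphi\|_{L^6}\le C(V+\beta).
\end{equation}

\emph{The momentum equation.} From \eqref{ns1}, \eqref{ns2} and the definition of $\mathfrak f$,
\[
\de_t(\rho\vv)+\Div(\rho\vv\otimes\vu)+\nabla(p(\rho)-p(r))-\Div\St(\nabla\vv)=-\mathbf z,
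\]
where $\mathbf z=\sigma(\de_t\vU+\vU\cdot\nabla\vU)+\rho\vv\cdot\nabla\vU+\mathfrak f$. We test with $\varphi$, extended by zero. As in \cite{FP}, this is justified by mollification, using \eqref{phi}, \eqref{phit} and the boundedness of $\Div\varphi$. With $M_Z=\int_Z\rho\vv\cdot\varphi\,dx$ we obtain
\begin{multline}\label{tested}
\int_Z\kappa_Z(p(\rho)-p(r))h\,dx=\frac{d}{dt}M_Z\\
+\int_Z\big(-\rho\vv\cdot\de_t\varphi-\rho\vv\otimes\vu:\nabla\varphi+\St(\nabla\vv):\nabla\varphi+\mathbf z\cdot\varphi\big)dx .
\end{multline}

On the left we subtract from $p(\rho)-p(r)$ the constant $p(\rho_*+c_Z)-p(\rho_*)$. By \eqref{beta}, what remains differs from $p(\rho)-p(r+c_Z)$ by at most $C\beta|c_Z|$. By \eqref{psi}, the left-hand side is thus at least $cF_Z-C\beta E_Z^{1/2}F_Z^{1/2}$.

On the right we write $\rho=r+\sigma$ and $\vu=\vv+\vU$, and use \eqref{beta}, \eqref{EZ}, \eqref{phi} and \eqref{phit}. With $m<\infty$ given by $\frac1m=\frac23-\frac1{\gamma_0}$,
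\begin{align*}
\int_Z\rho|\vv||\de_t\varphi|&\le CV\big(\|\de_t\varphi\|_{L^2}+\|\sigma\|_{L^{\gamma_0}}\|\de_t\varphi\|_{L^6}\big)\le CV(V+\beta E_Z^{1/2})+K\ep V,\\
\int_Z\rho|\vv|^2|\nabla\varphi|&\le\|\rho\|_{L^{\gamma_0}}\|\vv\|_{L^6}^2\|\nabla\varphi\|_{L^m}\le CV^2,\\
\int_Z\rho|\vv||\vU||\nabla\varphi|&\le C\beta V\big(\|\nabla\varphi\|_{L^2}+\|\sigma\|_{L^{\gamma_0}}\|\nabla\varphi\|_{L^6}\big)\le C\beta VE_Z^{1/2},\\
\int_Z|\St(\nabla\vv)||\nabla\varphi|&\le CVF_Z^{1/2},\\
\int_Z|\mathbf z||\varphi|&\le\big(C\beta E_Z^{1/2}+CV+K\ep\big)F_Z^{1/2}.
\end{align*}
Young's inequality turns \eqref{tested} into
\begin{equation}\label{FZ}
cF_Z\le\frac d{dt}M_Z+C\big(V^2+\beta^2E_Z\big)+K\ep^2 .
\end{equation}
Moreover,
\[
|M_Z|\le\|\sqrt\rho\,\vv\|_{L^2}\|\rho\|_{L^{3/2}}^{1/2}\|\varphi\|_{L^6}\le C\EE .
\]

\emph{Summation over the cells.} Put $\omega_Z=e^{-\alpha n(Z)/2}$. All sums below run over the cells considered above. If $Z$ and $\tilde Z$ are consecutive, integration over $Z'\cap\tilde Z'$ gives $|c_Z-c_{\tilde Z}|^2\le C(F_Z+F_{\tilde Z})$. With $Z_{j,0}=Z_0$, it follows that
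\[
|c_{Z_{j,n}}-\bar\sigma|\le C\sum_{i=0}^nF_{Z_{j,i}}^{1/2}.
\]
Multiply by $e^{-\alpha n/4}$ and apply Young's inequality for the convolution with the summable sequence $e^{-\alpha n/4}$. This gives $\sum\omega_Z|c_Z-\bar\sigma|^2\le C\sum\omega_ZF_Z$, and hence
\[
\FF\le C\sum\omega_ZF_Z .
\]
By \eqref{local}, $\sum\omega_Z\|\vv\|^2_{W^{1,2}(Z)}\le C\DD_a$. Since $\omega_Z\le\ep$ for the cells not contained in $\II$, we also have $\sum\omega_ZE_Z\le C(\FF+\xi^2+\ep\EE)$. We multiply \eqref{FZ} by $\omega_Z$, sum, and integrate in time. The term $C\beta^2\FF$ is absorbed for small $\delta$, and \eqref{betaxi} completes the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}

Integrate \eqref{RD} in time, insert Lemma \ref{l:press}, and use $\EE\le\YY$. For almost all $\tau\in(0,\tau_*)$,
\[
\YY(\tau)+(c_1-C\delta)\int_0^\tau\Big(\DD+\sum_a|q|^2\xi^2\Big)dt\le C\EE(0)+C\delta\,\YY(\tau)+K\int_0^\tau(\ep\YY+\ep^2)\,dt .
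\]
By continuity this holds for all $\tau\in[0,\tau_*]$. We now fix $\delta<\delta_0$ so small that the earlier requirements are met and $C\delta\le\frac12\min\{1,c_1\}$. This choice does not involve $T$ or the classical solution. As $\ep\tau_*\le T$, Gronwall's lemma yields
\begin{equation}\label{final}
\YY(\tau)+\int_0^\tau\DD\,dt\le K_1\big(\EE(0)+\ep\big),\qquad0\le\tau\le\tau_*,
\end{equation}
with a constant $K_1\ge1$ independent of $\tau_*$ and $\ep$.

The corrector in \eqref{test} is bounded by $K\ep$, and $\rho\le C(1+\Psi(\sigma))$. Therefore, at corresponding times and for small $\ep$,
\begin{equation}\label{compare}
\EE\le\frac C\ep\,\EE_\ep+K\ep,\qquad\EE_\ep\le C\ep\,\EE+K\ep^2 .
\end{equation}
Choose $c_0$ and $\ep_0$ so small that \eqref{prepared} implies $K_1(\EE(0)+\ep)\le\EE_*/2$. Then $\YY(0)=\EE(0)<\EE_*$, and \eqref{final} shows that the continuous function $\YY$ cannot reach the value $\EE_*$. So \eqref{boot} and \eqref{final} hold with $\tau_*=T/\ep$.

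The bound for $\EE_\ep$ in \eqref{main1} follows from \eqref{rei}, \eqref{final} and \eqref{compare}. On $Z_0$ we have $\|\vU-\vW\|_{C^1}\le K\ep$ and $\|\vv\|^2_{W^{1,2}}\le C\DD$. Returning to the original time variable, we obtain the second part of \eqref{main1} from \eqref{final}. Finally, by \eqref{layer} and \eqref{psi},
\[
\frac12\rho|\vu-\tilde\vu|^2+H(\rho|\tilde\rho)\le K\big(\rho|\vu-\vU_\ep|^2+H(\rho|r_\ep)+e^{-2\alpha\zeta}\big).
\]
The last term contributes at most $K\ep$ to the left-hand side of \eqref{main2}. Thus \eqref{main2} follows from \eqref{main1} and \eqref{prepared}. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{BHK} M. K. Banda, M. Herty, A. Klar, Coupling conditions for gas networks governed by the isothermal Euler equations, Netw. Heterog. Media 1 (2006), 295--314.

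\bibitem{BFLN} P. Bella, E. Feireisl, M. Lewicka, A. Novotn\'y, A rigorous justification of the Euler and Navier--Stokes equations with geometric effects, SIAM J. Math. Anal. 48 (2016), 3907--3930.

\bibitem{BFN} P. Bella, E. Feireisl, A. Novotn\'y, Dimension reduction for compressible viscous fluids, Acta Appl. Math. 134 (2014), 111--121.

\bibitem{BKM} J. B\v rezina, O. Kreml, V. M\'acha, Dimension reduction for the full Navier--Stokes--Fourier system, J. Math. Fluid Mech. 19 (2017), 659--683.

\bibitem{BNR} M. Briani, R. Natalini, M. Ribot, A relaxation scheme for the equations of isentropic gas dynamics on a network with jump transmission conditions, arXiv:2507.05779.

\bibitem{CG} R. M. Colombo, M. Garavello, A well posed Riemann problem for the $p$-system at a junction, Netw. Heterog. Media 1 (2006), 495--511.

\bibitem{Dain} S. Dain, Generalized Korn's inequality and conformal Killing vectors, Calc. Var. Partial Differential Equations 25 (2006), 535--540.

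\bibitem{FZZ} D. Fang, R. Zi, T. Zhang, Decay estimates for isentropic compressible Navier--Stokes equations in bounded domain, J. Math. Anal. Appl. 386 (2012), 939--947.

\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, J. Math. Fluid Mech. 14 (2012), 717--730.

\bibitem{FN} E. Feireisl, A. Novotn\'y, Singular Limits in Thermodynamics of Viscous Fluids, Birkh\"auser, Basel, 2009.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem{FP} E. Feireisl, H. Petzeltov\'a, On integrability up to the boundary of the weak solutions of the Navier--Stokes equations of compressible flow, Comm. Partial Differential Equations 25 (2000), 755--767.

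\bibitem{GHH} M. Geissert, H. Heck, M. Hieber, On the equation $\Div u=g$ and Bogovskii's operator in Sobolev spaces of negative order, Oper. Theory Adv. Appl. 168, Birkh\"auser, Basel, 2006, 113--121.

\bibitem{GH} M. Gugat, M. Herty, Modeling, control and numerics of gas networks, arXiv:2010.02743.

\bibitem{HS} M. Herty, M. Sea\"id, Simulation of transient gas flow at pipe-to-pipe intersections, Internat. J. Numer. Methods Fluids 56 (2008), 485--506.

\bibitem{Hol} Y. Holle, Kinetic relaxation to entropy based coupling conditions for isentropic flow on networks, arXiv:1908.03110.

\bibitem{HHW} Y. Holle, M. Herty, M. Westdickenberg, New coupling conditions for isentropic flow on networks, arXiv:2004.09184.

\bibitem{KZ} A. Klar, Y. Zhou, Error estimates for hyperbolic scaling limits of linear kinetic models on networks, arXiv:2603.09720.

\bibitem{LJ} T.-T. Li, Y. Jin, Semi-global $C^1$ solution to the mixed initial-boundary value problem for quasilinear hyperbolic systems, Chinese Ann. Math. Ser. B 22 (2001), 325--336.

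\bibitem{LY} T.-T. Li, W.-C. Yu, Boundary Value Problems for Quasilinear Hyperbolic Systems, Duke University Mathematics Series V, 1985.

\bibitem{MP} E. Maru\v si\'c-Paloka, Rigorous justification of the Kirchhoff law for junction of thin pipes filled with viscous fluid, Asymptot. Anal. 33 (2003), 51--66.

\bibitem{MR} T. Mel'nyk, C. Rohde, Asymptotic expansion for convection-dominated transport in a thin graph-like junction, arXiv:2208.05812.

\bibitem{NP} A. Novotn\'y, M. Padula, $L^p$-approach to steady flows of viscous compressible fluids in exterior domains, Arch. Rational Mech. Anal. 126 (1994), 243--297.

\bibitem{NS} A. Novotn\'y, I. Stra\v skraba, Introduction to the Mathematical Theory of Compressible Flow, Oxford University Press, 2004.

\bibitem{Rei} G. A. Reigstad, Existence and uniqueness of solutions to the generalized Riemann problem for isentropic flow, SIAM J. Appl. Math. 75 (2015), 679--702.

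\bibitem{SS} V. A. Solonnikov, V. E. \v S\v cadilov, On a boundary value problem for a stationary system of Navier--Stokes equations, Trudy Mat. Inst. Steklov. 125 (1973), 196--210.

\end{thebibliography}

\end{document}
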